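# THE RECTANGLE SHUFFLE MIXES ANY $k$ CARDS IN TIME OF ORDER $k+n\ln k$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Cards lying in an $n$ by $n$ array are shuffled by repeatedly giving a half turn to a random rectangle anchored at the upper-left or lower-right corner. Pemantle proved that $k$ cards are randomized in time $O(nk^3\ln^2k)$ and the entire array in time $O(n^2\ln n)$. Here the randomization time is found, up to absolute constant factors, for every $k$ from $2$ to $n^2$: it is of order $k+n\ln k$. In particular the whole deck mixes in time of order $n^2$, matching the counting bound. The proof is by relative entropy, followed for the whole deck by a Fourier argument.

Keywords: shuffle, array, randomization time, relative entropy, prefix reversal

Subject classification: 60B15, 60J27

## 1 Introduction

Lay out $N=n^2$ distinct cards on the positions $(r,s)$, $1\le r,s\le n$, with $(1,1)$ at the upper left. The move $\pi_{ij}$ sends $(r,s)$ to $(i+1-r,\,j+1-s)$ when $r\le i$ and $s\le j$. The move $\pi'_{ij}$ sends $(r,s)$ to $(n+i-r,\,n+j-s)$ when $r\ge i$ and $s\ge j$. Positions outside the rectangle are fixed. Each of these $2N$ moves is performed at rate $1/(2N)$, and $\mathcal S^t$ is the law of the permutation obtained by time $t$.

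Write $U$ for the uniform law and $|\cdot|$ for total variation distance. Let $\|\mathcal S^t-U\|_k$ be the largest distance from uniformity of the joint positions of $k$ cards. It increases with $k$, decreases with $t$, and equals $|\mathcal S^t-U|$ when $k=N$.

Three things delay the mixing of $k$ cards. First, the card at $(1,n)$ lies in only $2n$ rectangles, so it is untouched at time $t$ with probability $e^{-t/n}$. Second, at most $m$ moves can produce at most $(2N+1)^m$ of the more than $(N/e)^k$ placements of $k$ cards. Hence, for fixed $\epsilon>0$,
$$\|\mathcal S^{(1-\epsilon)k}-U\|_k\to1\quad\text{as } n,k\to\infty. \tag{1}$$
Third, two neighboring cards are separated at a rate close to $1/(2n)$, which suggests that time $n\ln k$ is needed to break up $k/2$ such pairs.

The shuffle was introduced by Pemantle [Pe]. He proved by coupling that time $O(nk^3\ln^2k)$ suffices for $1<k<n$, and by comparison with random three-cycles that time $O(n^2\ln n)$ suffices for the whole deck. Neither bound seems to have been improved since. We show that the three obstructions above give the correct order for every $k$.

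**Theorem 1** *There are constants $c,C>0$ such that for all $n\ge2$, $2\le k\le n^2$ and integers $j\ge1$,*
$$\|\mathcal S^t-U\|_k>1/4\quad\text{if } t\le c\,(k+n\ln k),$$
$$\|\mathcal S^t-U\|_k<2^{-j}\quad\text{if } t\ge Cj\,(k+n\ln k).$$

**Theorem 2** *For any $\epsilon>0$, $|\mathcal S^t-U|\to1$ as $n\to\infty$ when $t=(1-\epsilon)n^2$. There is a constant $C$ such that $|\mathcal S^t-U|\to0$ when $t=Cn^2$.*

Thus $k$ cards mix faster than the deck, by an unbounded factor, exactly when $k=o(n^2)$. The constants are not sharp, and the question of cutoff is left open. Nothing is claimed for the variant in [Pe] that uses only the moves $\pi_{ij}$.

The main estimate says that running the shuffle for time $Cb$ lowers relative entropy about as much as forgetting $b$ randomly chosen cards, provided $b$ is at least $n$. The cost does not grow as the number of remembered cards falls, so there is no coupon-collector logarithm.

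Several ingredients have precedents. The card-by-card use of entropy follows Lee and Yau [LY] and Morris [Mo]. Writing simple permutations as short words is the comparison method of Diaconis and Saloff-Coste [DS], and one of our words comes from [Pe]. Entropy losses under rearrangements of blocks are studied by Bristiel and Caputo [BC], and Shang [Sh] uses rearrangements of lines to find the mixing time of the torus shuffle. Step 6 below is a form of the pinning lemma of Montanari [Mn] and Raghavendra and Tan [RT]. The passage from three quarters of the deck to all of it, in Section 3, is the argument given for the Thorp shuffle in [OA].

## 2 Proof of Theorem 1

The letters $c,C$ denote positive absolute constants that may change at each appearance, and notation introduced inside a proof is local to it. The moves generate the symmetric group [Pe], so we may assume that $n$ is large. By submultiplicativity, it is enough for the upper bound to make the distance less than $1/4$.

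For laws on a finite set, put $\Phi(x)=x\ln x-x+1$ and
$$D(P\|Q)=\sum Q\,\Phi(P/Q),\qquad h^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2 .$$
Let $D(f)$ be the entropy of $f$ relative to the uniform law. We use the chain rule, convexity, data processing, Pinsker's inequality, the bound $h^2\le D$, and
$$\Phi(x)\le C\ln(2M)(\sqrt x-1)^2\qquad(0\le x\le M,\ M\ge1).\tag2$$

If a group $H$ acts on the set, let $f^H$ be the average of the translates of $f$, and put
$$D_H(f)=D(f\|f^H)=D(f)-D(f^H)=\min\{D(f\|Q):Q\text{ is $H$-invariant}\}.$$
This is the mean relative entropy of $f$ conditioned on an orbit. It is convex in $f$ and increasing in $H$. If $H=H_1H_2$ with $H_1$ normal, the two averages commute, and data processing gives $D_H\le D_{H_1}+D_{H_2}$. The variational formula for entropy, applied on each orbit, gives for any function $\psi$ and $X\sim f$
$$D_H(f)\ge\mathbf E\Big[\psi(X)-\ln\frac1{|HX|}\sum_{y\in HX}e^{\psi(y)}\Big].\tag3$$

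A *configuration* of a set of cards is the list of their positions. If $f$ is a law on configurations, let $Tf$ be the law one time unit later. The entropy lost in that time is
$$\Gamma(f)=D(f)-D(Tf)=\mathbf E\,D(gf\|Tf),\qquad g\sim\mathcal S^1.$$

The theorem follows from five lemmas. The first is one-dimensional. Let $B_v$ be the group of signed permutations, viewed as rearrangements of a stack of $v$ two-sided pancakes on a plate. Let $r_i$ turn over the top $i$ pancakes as a block, with $r_0$ the identity.

**Lemma 3** *Let $B_v$ act on a finite set carrying laws $f$ and $Q$, and put*
$$\gamma=D(f\|Q)+\frac1v\sum_{i=1}^vD(r_if\|Q).$$
*Then $D_{B_v}(f)\le Cv\gamma$, and $h^2(r_if,f)\le C\gamma$ for each $i\le\max(1,v/2)$.*

Next we define a random group $H$ of permutations of the array, depending on an integer $1\le w\le n/2$ and a number $\delta\in[(\ln n)/n,1]$. Choose a residue mod $w$ uniformly, and cut the array after each column in that class. This produces vertical *strips*. A *segment* is the intersection of a strip with a row. A fair coin chooses one of two types.

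* *Type 1.* The *cells* are the segments, and each is *selected* independently with probability $\delta$. The group $H$ permutes the selected segments within each strip, by vertical translations.
* *Type 2.* The rows are paired uniformly at random, one being left alone if $n$ is odd. A cell consists of the segments of one strip in one pair of rows (or in the lone row), and is selected independently with probability $\delta$. The group $H$ is generated by the exchanges of the two segments of a selected cell.

A second fair coin decides whether to use this *orientation* or its transpose.

**Lemma 4** *For any law $f$ on configurations of any set of cards,*
$$\mathbf E\,D_H(f)\le C\delta Nw^{-1}\,\Gamma(f).$$

Write $x_t$ for the position at time $t$ of the card that starts at $x$. For a displacement $d$ put $|d|=\max(|d_1|,|d_2|)$, and call $d$ *admissible* if $d\neq0$ and $\min(|d_1|,|d_2|)\le n/2$.

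**Lemma 5** *For $t\ge2n$ there are events $G_x$, determined by the moves up to time $t$, and numbers $\beta_x\ge0$, such that*
$$\mathbf P(G_x^c)+\beta_x\le Ce^{-ct/n},\qquad\sum_x\beta_x\le C\ln^6n,\qquad\mathbf P(G_x,\ x_t=y)\le C/N,$$
*and, for $z\ne x$ and admissible $d$,*
$$\mathbf P(G_x,\ z_t-x_t=d)\le\frac CN+\frac{C\beta_z}{n|d|}.$$

The last two lemmas share a setting. A small absolute constant $\epsilon$ will be fixed in the proof of Lemma 6. Either $K$ is a set of $k\le\epsilon N/2$ cards and $p_*=1$, or $K$ is the whole deck, $k=N$ and $p_*=3/4$. Start $K$ from any law $f_0$.

Give the cards of $K$ independent uniform *ranks* in $[0,1]$, and let $S_p$ be the set of cards of rank at most $p$. Let $F(p,t)$ be the relative entropy of the configuration of $S_p$ at time $t$, averaged over the ranks. It increases with $p$ and decreases with $t$. Put
$$b=\lceil\max(n,\,k/\ln^2n)\rceil,\qquad q=\lceil k/b\rceil,\qquad p_i=p_*i/q.$$
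Put $\lambda_i=1$ if $k\le n^{3/2}$, and $\lambda_i=\ln(4/(1-p_{i-1}))$ otherwise.

**Lemma 6** *There is a time $t_*\le Cb$ such that, for $1\le i\le q$ and $t\ge0$,*
$$F(p_i,t)-F(p_{i-1},t)\le C\lambda_i\,[F(p_i,t)-F(p_i,t+t_*)]+n^{-100}.$$

**Lemma 7** *If $1/n\le\eta\le1$ and $t\ge C\big(k+n\ln(2+D(f_0)/\eta)\big)$, then $F(p_*,t)\le\eta$.*

The following *gluing* construction is used for both Lemmas 3 and 4. Let $l=(l_1,\dots,l_u)$ be an exchangeable random sequence of positive integers with sum at most $v$. Treat the top $l_1$ pancakes as one thick pancake, the next $l_2$ as another, and so on, any remainder being part of the plate.

If $B_v$ acts on states $X$, then $B_u$ acts on pairs $(X,l)$. Its $m$th flip applies $r_{l_1+\dots+l_m}$ to $X$ and reverses $(l_1,\dots,l_m)$. Let $\tilde f,\tilde Q$ be the products of $f,Q$ with the law of $l$. The reversal preserves this law and the partial sum, so
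$$D(r_m\tilde f\|\tilde Q)=\mathbf E\,D(r_{l_1+\dots+l_m}f\|Q),\qquad0\le m\le u.\tag4$$

**Proof of Lemma 3:** Put $e(g)=h(gf,f)$. Then $e(gg')\le e(g)+e(g')$, $e(g^{-1})=e(g)$, and $\sum_ie(r_i)^2\le Cv\gamma$.

For $0\le a\le m\le v$, the word $\rho_a=r_{m-a}r_mr_a$ shifts the top $m$ pancakes cyclically by $a$ places and turns none over. Thus $\rho_{a+i}=\rho_a\rho_i$, and
$$r_i=r_mr_{m-i}\,\rho_a^{-1}\rho_{a+i}\qquad(a+i\le m).$$
Fix $i\le v/2$ and choose $(a,m)$ uniformly among the permitted pairs. Each of the eight indices on the right takes any given value with probability at most $C/v$. Hence $e(r_i)^2\le C\gamma$. The case $v=1$ is immediate, so the second assertion holds.

For the first assertion, condition on the orbit and lift $f$ and $Q$ uniformly to the group. This reduces us to laws on stacks. The $i$th *junction* of a stack is the unordered pair of faces that touch beneath its $i$th pancake, the plate having one face. There are $2v^2$ possible junctions; let $\nu$ be uniform on them. Let $P$ be the law of the $i$th junction of $X\sim f$, with $i$ uniform and independent of $X$. We claim that
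$$D(P\|\nu)\le C\gamma.\tag5$$

The $i$th junction of $X$ consists of the top face of $r_iX$ and the upper face of its $(i+1)$st item. Let $P'$ be the law of this pair of faces when $r_iX$ is replaced by an independent stack of law $\bar f=v^{-1}\sum_ir_if$. Since $\bar f$ minimizes $\sum_iD(r_if\|\cdot)$, data processing gives $D(P\|P')\le\gamma$.

Under $\bar f$ any given face is on top with probability at most $1/v$, so $P'\le4\nu$. At points where $P\ge(4e)^2\nu$ we have $\nu\Phi(P/\nu)\le2P'\Phi(P/P')$. Using (2) at the other points,
$$D(P\|\nu)\le2\gamma+Ch^2(P,\nu).$$

To bound the last term, use the word $\tau_a=r_ar_{a-1}r_{a-2}r_{a-1}$ from [Pe]. It exchanges pancakes $1$ and $a$, turning both over, and $\sum_{a\ge2}e(\tau_a)^2\le Cv\gamma$. Choose uniformly one of the $2v^2$ pairs of face locations that lie on different levels, the plate counting as a level. The faces found there have law $\nu$, whatever the stack. Set $i=v$ if the plate is involved, and otherwise take $i$ uniform in $\{1,\dots,v-1\}$. Then $i$ is uniform in $\{1,\dots,v\}$.

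Some $g\in B_v$ carries the chosen locations to junction $i$ and affects at most four levels, each of which takes any given value with probability at most $C/v$. This $g$ is a bounded product of copies of $r_1$ and of the $\tau_a$ for those levels. So $h^2(P,\nu)\le\mathbf E\,e(g)^2\le C\gamma$, which proves (5).

Now reveal all the junctions of $X$ in a uniformly random order, without revealing their levels. The resulting sequence determines both $X$ and the order. By the chain rule, $D(f)$ is a sum of $v$ terms, one for each junction.

Consider the term in which $u$ junctions remain hidden, and glue the stack at the others. The lengths $l_1,\dots,l_u$ are exchangeable, and the orbits of $B_u$ correspond to the possible sets of revealed junctions. The next junction is a uniformly chosen junction of the thick stack. Apply (5) on each orbit and average. The term is at most
$$C\Big(D(\tilde f\|\tilde Q)+\frac1u\sum_{m=1}^uD(r_m\tilde f\|\tilde Q)\Big)=C\gamma.$$
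The equality is (4), since $l_1+\dots+l_m$ is uniform in $\{1,\dots,v\}$ when $m$ is uniform. Summing over $u$ finishes the proof. $\Box$

**Proof of Lemma 4:** By symmetry, take the strips to be vertical. Put $\ell(g)=D(gf\|Tf)$ and
$$\gamma_j=\ell(\mathrm{id})+\frac1n\sum_i\big(\ell(\pi_{ij})+\ell(\pi'_{i,j+1})\big),\qquad1\le j<n.$$
Since $\mathcal S^1$ gives mass at least $1/e$ to the identity and $1/(2eN)$ to each move, $\sum_j\gamma_j\le Cn\Gamma(f)$.

For a set $I$ of rows, let $H_j(I)$ permute the pieces of these rows that lie in columns $1,\dots,j$. We claim that if $I$ is uniformly distributed given its size, then
$$\mathbf E\,D_{H_j(I)}(f)\le C(\mathbf E|I|+\ln n)\gamma_j.\tag6$$
It is enough to treat sets containing each row independently with some probability $\alpha$. Indeed, for $\alpha=m/n$ such a set has at least $m$ elements with probability at least $1/2$, and $D_H$ increases with $H$.

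The $n$ pieces form a stack on which $\pi_{ij}$ acts as $r_i$. If $\alpha>1/2$, Lemma 3 with $Q=Tf$ gives (6) at once. Otherwise divide the rows $1,2,\dots$ into independent blocks. With probability $1/2$ a block is *short* and has length one. Otherwise it has a geometric length of mean $1/(2\alpha)$. Given which earlier rows are short blocks, row $i$ is one with probability at least $\alpha$. So the short blocks may be coupled to contain $I$.

The probability $m_i$ that a block ends at row $i$ satisfies $m_i\le m_{i-1}/2+2\alpha$, whence $m_i\le2^{-i}+4\alpha$. Given the number $u$ of blocks that end within the first $n$ rows, their lengths $l$ are exchangeable. The stabilizer of $l$ in $B_u$ includes all permutations of the blocks of length one. Therefore Lemma 3 and (4) give
$$\mathbf E\,D_{H_j(I)}(f)\le\mathbf E\,D_{B_u}(\tilde f)\le C\sum_{i=1}^nm_i\big(\ell(\mathrm{id})+\ell(\pi_{ij})\big).$$
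Only the terms $2^{-i}\ell(\pi_{ij})$ with $i\le n/2$ need comment. Since $\pi_{ij}f\le2eN\,Tf$, (2) and the second assertion of Lemma 3 give $\ell(\pi_{ij})\le C\gamma_j\ln n$ for these $i$. This proves (6). Using the moves $\pi'_{i,j+1}$, the same bound holds for the pieces to the right of column $j$.

For either type, the selected rows $I$ of a strip are uniform given their number, and $\mathbf E|I|\le\delta n$. For a strip between cuts $j'<j$, the permutations of its selected segments lie in the group $H_{j'}(I)H_j(I)$, in which the first factor is normal. The first and last strips need only one cut each. Different strips commute, each cut borders two strips, and each $j$ is a cut with probability $1/w$. Subadditivity now gives
$$\mathbf E\,D_H(f)\le C\delta n\,w^{-1}\sum_j\gamma_j\le C\delta Nw^{-1}\Gamma(f).\qquad\Box$$

**Proof of Lemma 5:** Say that a card *jumps* when a rectangle containing it is turned. At $x=(r,s)$ this happens at rate
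$$a(x)=\frac{(n+1-r)(n+1-s)+rs}{2N}\ge\frac1n .$$
For $\alpha\le1/8$, at most $C\alpha^2N$ positions have $a<\alpha$. They lie near the corners $(1,n)$ and $(n,1)$.

From any position, a jump lands in the quadrant of the rectangle's anchoring corner with probability at least $1/4$, and there $a\ge1/8$. Let $\zeta_x$ be the first time that the card from $x$ jumps from a position with $a\ge1/8$. Put $\beta_x=\mathbf P(\zeta_x>t/2)$, so that $\beta_x\le Ce^{-ct/n}$. The jump at time $\zeta_x$ lands at any given position with conditional probability at most $8/N$, and later moves preserve this bound. Thus
$$\mathbf P(\zeta_x\le t/2,\ x_{t'}=y)\le8/N\qquad(t'\ge t/2).\tag7$$

To bound $\sum\beta_x$, take $\alpha=(\ln^2n)/n$. There are $O(\ln^4n)$ positions with $a<\alpha$, and each receives new cards at rate less than $\alpha$. The expected number of cards visiting them by time $n$ is therefore $O(\ln^6n)$. The probability that a given card avoids them and has $\zeta_x>n$ is at most $Ce^{-c\ln^2n}$. So $\sum\beta_x\le C\ln^6n$.

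A move *splits* two cards if its rectangle contains exactly one of them. Other moves preserve their displacement up to sign. Suppose the cards are at $(r,s)$ and $(r',s')$ with $s<s'$. They are split by the $\pi_{ij}$ with $i\ge r$, $s\le j<s'$, and by the $\pi'_{ij}$ with $i\le r'$, $s<j\le s'$. These number $(s'-s)(n+1-r+r')$. With the transposed count, this shows that a pair with admissible displacement $d$ is split at rate at least $|d|/(4n)$.

Let $G_x$ be the event that $\zeta_x\le t/2$ and that, during $[t/2,t]$, this card is split from every card whose displacement from it at time $t/2$ is admissible. Then
$$\mathbf P(G_x^c)\le\beta_x+\sum_{d\ne0}e^{-|d|t/(8n)}\le Ce^{-ct/n},$$
and (7) gives $\mathbf P(G_x,\,x_t=y)\le C/N$.

On $G_x\cap\{z_t-x_t=d\}$ there is a last time $t'\in[t/2,t]$ at which the two cards are split, and that move produces displacement $\pm d$. From any pair of positions, only boundedly many splitting moves do this. Moreover the card that jumps lands within $|d|$ of a position outside the rectangle, so it starts in the set $W$ of positions within $|d|$ of the border. Since $|W|\le Cn|d|$, (7) yields
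$$\mathbf P(G_x,\ z_t-x_t=d)\le\int_{t/2}^t\frac CN\Big(\frac{|d|}n+\beta_z\Big)e^{-|d|(t-t')/(4n)}\,dt'\le\frac CN+\frac{C\beta_z}{n|d|}.\qquad\Box$$

**Proof of Lemma 6:** Fix $i$ and $t$, and put
$$p=p_i,\quad p'=p_{i-1},\quad\delta=1/i=1-p'/p,\quad\ell=ib,\quad w=\max(1,\lfloor\epsilon N/\ell\rfloor).$$
Then $pk\le\ell$, $(p-p')k\le b=\delta\ell$, $\delta\ge c/\ln^2n$, $w\le\epsilon n$ and $\delta N/w\le2b/\epsilon$.

Let $X$ be the configuration of $K$ at time $t$, let $f_p$ be the law of its restriction to $S_p$, and put $\Delta=F(p,t)-F(p',t)$. Let $\sigma$ be the permutation produced by an independent run of the shuffle of duration $m\ge m_0$. Here $m_0$ is a multiple of $n$ by a constant large enough that $\mathbf P(G_x^c)\le0.01$ in Lemma 5. With $H$ as in Lemma 4, we shall prove that
$$\Delta\le C\lambda_iW+n^{-100},\qquad W=\mathbf E\,D_H(\sigma f_p).\tag8$$

This implies the lemma. Since $T^mf_p$ is the average of $\sigma f_p$, convexity gives
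$$W=\mathbf E\big[D(f_p)-D((\sigma f_p)^H)\big]\le\mathbf E\big[D(f_p)-D(T^mf_p)+D_H(T^mf_p)\big].$$
By Lemma 4, the last term has mean at most $Cb\,[F(p,t+m)-F(p,t+m+1)]$. Average over the integers $m_0\le m<m_0+b$ and take $t_*=m_0+b$.

*Step 1: one card at a time.* For $p'<s<p$, call the cards of $S_s$ *revealed*, and let $R$ record their names and their positions under $X$. Let $V$ be the set of positions they do not occupy, and $u$ the uniform law on $V$. For $a\in K\setminus S_s$, let $\phi_a$ be the law of $X_a$ given $R$. For a quantity $Y_a$ depending on $a$, $s$ and $R$, write
$$\langle Y_a\rangle=\int_{p'}^p\frac1{1-s}\,\mathbf E\sum_{a\in K\setminus S_s}Y_a\;ds .$$
This is the expected sum of $Y_a$ over $Z=S_p\setminus S_{p'}$, when for each $a$ we take $s$ to be its rank and reveal the cards of lower rank. By the chain rule, $\Delta=\langle D(\phi_a\|u)\rangle$.

Put
$$h_a^2=h^2(\phi_a,u),\qquad E_a=\{y:N\phi_a(y)\ge20\},\qquad L_a=\sum_{y\in E_a}\phi_a(y)\ln(N\phi_a(y)).$$
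If $|V|\ge N/5$, then $\phi_a\ge4u$ on $E_a$ and $\phi_a\le20u$ elsewhere. With (2), this gives
$$\phi_a(E_a)\le4h_a^2,\qquad D(\phi_a\|u)\le Ch_a^2+L_a.\tag9$$
Groups of type 2 will control $h_a^2$, and groups of type 1 will control $L_a$.

Given $R$, each unrevealed card of $K$ belongs to $S_p$ with probability $\varrho=(p-s)/(1-s)$, independently of $X$. Put $\omega=\varrho\sum_{a\in K\setminus S_s}\phi_a$. Distinct cards have distinct positions, so $\omega(y)\le\varrho\le1$ for every $y$.

*Step 2: geometry.* From now on positions keep their names at time $t$, but the words row, column and segment refer to their images under $\sigma$. Draw the strips for both orientations independently. Once an orientation is specified, $[y]$ denotes the segment containing $y$. Call $y$ *free* if neither of its two segments contains a revealed card.

We shall declare certain values of $R$ *good*. The others will have probability at most $e^{-cn}$, even given that a specified card is unrevealed. For good $R$ we shall have $|V|\ge N/5$, and there will be a set $A$ of free positions, depending only on $R$, the run $\sigma$ and the strips, with these properties:

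* (A1) $\mathbf P(y\in A\mid R)\ge0.9$ for every $y\in V$.
* (A2) For any two columns meeting $A$, equal or not, there are at least $n/20$ rows that cross both in free positions. The same holds with rows and columns exchanged.
* (A3) $\mathbf E[\mathbf 1_{y\in A}\,\omega([y]\setminus\{y\})\mid R]\le\delta/2$ for every $y\in V$ and either orientation.

Suppose first that $\ell\le\epsilon N$, so that $w\ell\le\epsilon N$. Call $R$ good if $|S_s|\le2\ell$ and $k-|S_s|\le2k(1-s)+b$. Chernoff's bound gives the required probability. For good $R$, the total mass of $\omega$ is at most $3b=3\delta\ell$.

Let $A$ consist of the free $y$ for which $G_y$ occurs in the run $\sigma$ and whose row and column each contain at most $n/10$ positions that are not free. Property (A2) is clear. In the following estimates, the constants $C$ come from Lemma 5 and do not depend on $\epsilon$.

* Summing Lemma 5 over the revealed cards and at most $4w$ displacements, the probability that $G_y$ occurs and $y$ is not free is at most $C\epsilon+C(\ln^7n)/n$.
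* The number of positions in the column of $y$ that are not free is at most the number of revealed cards within $w$ columns of it, plus $w$ times the number in it. On $G_y$ this has expectation at most $C\epsilon n+C\ln^7n$. The same holds for the row.
* The left side of (A3) is at most $Cw\delta\ell/N+C(\ln^7n)/n\le C\epsilon\delta+o(\delta)$.

Now fix $\epsilon$ small enough. Then (A3) holds, and (A1) follows from Markov's inequality.

Suppose instead that $\ell>\epsilon N$. Then $K$ is the whole deck and $w=1$, so the free positions are those of $V$ and (A3) is trivial. Given $X$ and $\sigma$, positions belong to $V$ independently with probability $1-s\ge1/4$. By Chernoff's bound, any two columns have $n/20$ common free rows, and vice versa, except with probability $e^{-cn}$. Take $A=V$ when this holds and $A=\emptyset$ otherwise. Call $R$ good if $|V|\ge N/5$ and (A1) holds. Markov's inequality bounds the probability of the other values.

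Write $\langle\cdot\rangle'$ for $\langle\cdot\rangle$ restricted to good $R$. By (9),
$$\Delta\le C\langle h_a^2\rangle'+\langle L_a\rangle'+n^{-200}.\tag{10}$$

*Step 3: tying the selected cells to the ranks.* Condition on $S_p$, $\sigma$, the type, the orientation and the cells. Give each cell an independent coin with heads probability $\delta$. If a cell contains no card of $S_p$, select it when its coin shows heads. Otherwise select it when its *leader*, the lowest-numbered card of $S_p$ in it, belongs to $Z$. Whatever $X$ is, the cells are then selected independently with probability $\delta$. So the selection has the right law and is independent of $X$.

Given the selection, the conditional law of the ranks depends on $X$ only through the sets of leaders of selected and of unselected cells. These sets are invariant under $H$. Hence conditioning on the ranks does not alter the conditional law of the configuration of $S_p$ on any $H$-orbit, and it leaves the mean of $D_H$ unchanged.

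Now apply the chain rule in order of rank. Let $\hat\phi_a$ be the law of $X_a$ given the ranks, the selection and the positions of the lower-ranked cards. Let $H_a$ be the subgroup of $H$ fixing those positions. Conditioning an $H$-invariant law on those positions leaves an $H_a$-invariant law. Therefore, for each type and orientation,
$$\mathbf E\,D_H(\sigma f_p)\ge\mathbf E\sum_{a\in Z}D_{H_a}(\hat\phi_a).\tag{11}$$
Observe that if the cell of $a\in Z$ contains no lower-ranked card, then its leader is in $Z$, so it is selected.

*Step 4: type 2.* By the last observation, $D_{H_a}(\hat\phi_a)$ is unchanged if $H_a$ is replaced by the group generated by the exchanges in all cells that contain no revealed card. That group does not depend on the selection. By convexity we may therefore replace $\hat\phi_a$ by $\phi_a$.

Put $\partial(x,y)=(\sqrt{\phi_a(x)}-\sqrt{\phi_a(y)})^2$. Since $D\ge h^2$, each exchanged pair $\{x,y\}$ contributes at least $\partial(x,y)/2$. Two given rows are paired with probability at least $1/n$. So the two orientations in (11) give
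$$\langle\mathcal E_a\rangle'\le CW,\qquad\mathcal E_a=\mathbf E\Big[\frac1n\sum\partial(x,y)\Bigm|R\Big],$$
where the sum is over pairs of free positions in a common row or column.

By (A2), any $x,y\in A$ are joined by at least $n/20$ paths of free positions that go along the column of $x$, along a row, and along the column of $y$. Over all $x,y$, each possible step is used at most $CN$ times. With (A1), this gives for good $R$
$$h_a^2\le\frac1{|V|}\sum_{x,y\in V}\partial(x,y)\le\frac CN\,\mathbf E\Big[\sum_{x,y\in A}\partial(x,y)\Bigm|R\Big]\le C\mathcal E_a.$$
Hence
$$\langle h_a^2\rangle'\le CW.\tag{12}$$

*Step 5: type 1.* Fix $a$, $s$ and a good $R$, condition on them, and drop the subscript from $\phi_a$, $E_a$ and $L_a$. Take the strips to be vertical, and define
$$\iota(y)=1+\frac{2\omega([y])}\delta,\qquad\psi(y)=\mathbf 1_{y\in E\cap A}\,\max\Big(0,\ \ln\frac{(N\phi(y))^{1/4}}{\iota(y)}\Big),\qquad g=e^\psi-1.$$
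Then $g\iota\le(N\phi)^{1/4}\mathbf 1_E$ and $g\le\sqrt n$. We use $\psi$ in (3) to bound the terms of (11). By (A1), (A3) and Jensen's inequality,
$$\mathbf E\,\psi(X_a)\ge\frac{0.9}4L-M_a,\qquad M_a=\sum_{y\in E}\phi(y)\ln\Big(2+\frac{2\omega(y)}\delta\Big).\tag{13}$$

It remains to bound the logarithmic term in (3); call it $\Lambda$. Let $Y$ be the column of $X_a$. If $[X_a]$ contains a revealed card, or if $Y$ misses $A$, then $\Lambda=0$. Otherwise the orbit of $X_a$ lies in $Y$, consists of positions in selected segments, and includes every free position of $Y$ whose segment is selected. Given $X$ and the ranks, each of these free positions is selected either surely or by its own coin. By (A2), the orbit has at least $\delta n/40$ points, except with probability $e^{-c\delta n}$. Outside that event,
$$\Lambda\le\ln\Big(1+\frac{40}{\delta n}\sum_{y\in Y}g(y)\mathbf 1\{[y]\text{ is selected}\}\Big),$$
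and always $\Lambda\le\ln n$.

The segment of a free $y\in Y$ is selected only if $y=X_a$, or its coin shows heads, or it contains another unrevealed card of $S_p$. We remove terms from the logarithm using $\ln(1+x+x')\le\ln(1+x)+x'$. The term $y=X_a$ then costs at most $\mathbf 1_E(X_a)$.

For an unrevealed $a'\ne a$, let $\phi_{aa'}$ be the joint law of $(X_a,X_{a'})$ given $R$. Let $e_{aa'}$ be the total mass of the positive part of $\phi_{aa'}-2\phi_a\otimes\phi_{a'}$. Apply Jensen's inequality given $\sigma$, the strips and $Y$. The coins and the measures $2\phi_a\otimes\phi_{a'}$ together contribute at most $\delta\iota(y)$ to the probability that $[y]$ is selected. The positive parts are removed from the logarithm, using $g\le\sqrt n$ and the disjointness of the segments $[y]$, $y\in Y$. This gives
$$\mathbf E\Lambda\le\phi(E)+\frac{40\varrho}{\delta\sqrt n}\sum_{a'}e_{aa'}+\mathbf E\sum_Y\phi(Y)\ln\Big(1+\frac{40}n\sum_{y\in Y}g(y)\iota(y)\Big)+n^{-200}.\tag{14}$$

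Put $B_Y=n\phi(E\cap Y)$. Then
$$\frac1n\sum_{y\in Y}g(y)\iota(y)\le\min(B_Y,B_Y^{1/4}),\qquad\phi(Y)\le\frac{20}n+\phi(E\cap Y).$$
So the sum over columns in (14) is at most
$$C\phi(E)+\frac14\sum_{y\in E}\phi(y)\ln(1+B(y)),$$
where $B(y)$ is the value of $B_Y$ for the column of $y$. The other orientation gives the same bound with the corresponding row quantity $B'(y)$.

Over the whole array, $B$, $B'$ and $BB'$ have averages $\phi(E)$, $\phi(E)$ and $\phi(E)^2$. Also $|E|\le N\phi(E)$. Hence $N^{-1}\sum_E(1+B)(1+B')\le4\phi(E)$, and Jensen's inequality gives
$$\sum_{y\in E}\phi(y)\ln\big[(1+B(y))(1+B'(y))\big]\le L+\phi(E)\ln4 .$$
Thus the two orientations together gain $0.45L$ in (13) and lose only $0.25L$ in (14). Using (9) and (11),
$$\frac15\langle L_a\rangle'\le4W+C\langle h_a^2\rangle'+2\langle M_a\rangle'+\frac C{\delta\sqrt n}\Big\langle\varrho\sum_{a'}e_{aa'}\Big\rangle'+n^{-190}.\tag{15}$$

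*Step 6: the two error terms.* Put $v=|V|$, $D_a=D(\phi_a\|u)$ and $I_{aa'}=D(\phi_{aa'})-D_a-D_{a'}$. Here $D(\phi_{aa'})$ is relative to the uniform law on ordered pairs of distinct points of $V$. Differentiating the polynomial $F(s)=F(s,t)$ gives
$$F'(s)=\frac1{1-s}\,\mathbf E\sum_aD_a,\qquad F''(s)=\frac1{(1-s)^2}\,\mathbf E\sum_{a\ne a'}I_{aa'},$$
with sums over the unrevealed cards of $K$.

Let $Q$ be the measure $\frac v{v-1}\phi_a\otimes\phi_{a'}$ restricted to distinct pairs. Its total mass satisfies
$$|Q|-1=\frac{1-v\sum\phi_a\phi_{a'}}{v-1}\le\frac{h^2(\phi_a,\phi_{a'})}{v-1}\le\frac{2(D_a+D_{a'})}{v-1}.$$
The first inequality holds because $v\sum\phi_a\phi_{a'}\ge(\sum\sqrt{\phi_a\phi_{a'}})^2$. Moreover
$$0\le\sum Q\,\Phi(\phi_{aa'}/Q)=I_{aa'}+|Q|-1,$$
and for good $R$ this sum is at least $c\,e_{aa'}$. There are at most $v$ unrevealed cards. Therefore
$$\Big\langle\varrho\sum_{a'}e_{aa'}\Big\rangle'\le C\int_{p'}^p\big[(p-s)F''(s)+4F'(s)\big]ds\le5C\Delta,\tag{16}$$
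by integration by parts and $F'\ge0$.

Next, $\omega\le\varrho\le\delta/(1-p')$. So (9) gives $M_a\le4h_a^2\ln(4/(1-p'))$, which is the bound needed when $k>n^{3/2}$.

When $k\le n^{3/2}$, let $J=\{y:\omega(y)>\delta\}$. The positions outside $J$ contribute at most $Ch_a^2$ to $M_a$. The average $\bar\phi$ of the laws $\phi_a$ satisfies $\bar\phi/u\ge\delta v/k\ge n^{1/3}$ on $J$. By convexity,
$$\sum_aD_a\ge c\ln n\sum_a\phi_a(J).$$
So the positions in $J$ contribute at most $C(\ln\ln n/\ln n)\sum_aD_a$ to $\sum_aM_a$. In both cases,
$$\langle M_a\rangle'\le C\lambda_i\langle h_a^2\rangle'+o(1)\Delta.\tag{17}$$

Substituting (12), (15), (16) and (17) into (10) gives $\Delta\le C\lambda_iW+o(1)\Delta+Cn^{-190}$, uniformly in all the data. This proves (8). $\Box$

**Proof of Lemma 7:** With $\kappa_i=1/(C\lambda_i)\le1$, Lemma 6 gives
$$F(p_i,t+t_*)\le(1-\kappa_i)F(p_i,t)+\kappa_iF(p_{i-1},t)+n^{-100},$$
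and $F(p_0,t)=0$. Put $\kappa=\min\kappa_i$ and $A_i=\prod_{j\le i}(1+\kappa/\kappa_j)$. Then
$$(1-\kappa_i)A_i+\kappa_iA_{i-1}\le(1-\kappa/2)A_i.$$
By induction on $m$,
$$F(p_i,mt_*)\le D(f_0)A_i(1-\kappa/2)^m+mn^{-100}.$$

Since $1-p_{i-1}\ge(q-i+1)/q$, we have $\sum\lambda_i\le Cq$, and so $A_q\le e^{C\kappa q}$. Thus $F(p_*,mt_*)\le\eta$ for some $m\le Cq+C\kappa^{-1}\ln(2+D(f_0)/\eta)$.

Now $qt_*\le C(k+n)$, and the logarithm is at most $C\ln n$. If $k\le n^{3/2}$, then $\kappa^{-1}\le C$ and $b\le n+1+k/\ln^2n$. Otherwise $\kappa^{-1}\le C\ln\ln n$ and $b\le2k/\ln^2n$. In either case $mt_*$ obeys the stated bound. $\Box$

**Proof of Theorem 1 from the lemmas:** We begin with the upper bound. For $k>\epsilon N/2$ it follows from Theorem 2, whose proof uses only Lemma 7 from this section. For $\ln n\le k\le\epsilon N/2$, a point mass has $D(f_0)\le k\ln N\le2k^2$. Lemma 7 with $\eta=0.01$ and Pinsker's inequality then give the result.

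For $k<\ln n$ we must first remove the dependence of $D(f_0)$ on $n$. Let $l=\lfloor c_0n/k^2\rfloor$. Call a configuration *spread* if all coordinates lie in $(l,n-l]$ and any two cards differ by more than $l$ in both coordinates. By Lemma 5, from any start, the configuration at time $t_0$ fails to be spread with probability at most $Ck^2(l/n+e^{-ct_0/n})$. This is at most $0.001$ for a small constant $c_0$ and $t_0=Cn\ln k$.

Consider the next $M=Ck^5$ moves. The same probability bound holds before each of them, since $\mathcal S^{t_0}$ commutes with the law of one move. So with probability at least $0.998$, half or more of these moves start from spread configurations.

Let $\chi_j\in\{0,1\}^k$ indicate the cards in the rectangle of the $j$th move. The move sends each such card from $x$ to $\xi_j-x$, where $\xi_j$ is the index pair of the move plus $(1,1)$ or $(n,n)$. Given $\chi_1,\dots,\chi_j$, the positions after $j$ moves are therefore affine functions of $\xi_1,\dots,\xi_j$. Let $V_j\subseteq\mathbf R^k$ be the span of the coefficient vectors. It is obtained from $V_{j-1}+\mathbf R\chi_j$ by changing the signs of some coordinates.

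If $V_{j-1}\ne\mathbf R^k$, it omits the unit vector of some card. In a spread configuration, the four $l\times l$ boxes of indices that meet at this card give four values of $\chi_j$, whose alternating sum is that unit vector. One of them lies outside $V_{j-1}$. So the dimension rises with probability at least $l^2/(2N)\ge ck^{-4}$. If the constant in $M$ is large, then $V_M=\mathbf R^k$ with probability at least $0.99$.

Fix the configuration at time $t_0$ and a sequence $\chi_1,\dots,\chi_M$ of full rank. The final configuration then determines $k$ of the index pairs in terms of the other pairs and the anchoring corners. Summing over the at most $2^{kM}$ sequences, any given final configuration is reached with full rank with probability at most $2^{kM}N^{-k}$. Later moves preserve this bound.

Hence the law at time $t_0+2M$ is within $0.02$ of a law $f_0$ with $D(f_0)\le Ck^6$. Since $M\le n$, Lemma 7 completes the upper bound.

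For the lower bound, the corner card and (1) show that time $c(n+k)$ is needed. It remains to prove that time $cn\ln k$ is needed when $k$ is large. Put $m=\min(\lfloor k/2\rfloor,\lfloor\sqrt n\rfloor)$. Choose $m$ distinct rows at random, and a uniformly random pair of neighboring cards in each. Until it is split, each pair is split at rate exactly $\lambda=(n+1)/(2N)$.

One move can split two intact pairs only if they occupy the same two columns. Each configuration of the four cards has probability at most $C/N^2$ initially, and hence at all times. So the two pairs are intact and in the same columns with probability at most $C/n$. The probability $P(t)$ that both are intact thus satisfies $P'\le-2\lambda P+C\lambda/n$, which gives $P(t)\le e^{-2\lambda t}+C/n$.

At $t=(\ln m)/(2\lambda)$, the number of intact pairs therefore has mean $\sqrt m$ and variance at most $\sqrt m+C$. When $m$ is large, some pair is intact with probability close to one, and the same is then true for some fixed choice of the pairs. Under $U$, some pair is adjacent with probability at most $Cm/N$. As $\ln m\ge c\ln k$, the theorem follows. $\Box$

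## 3 Proof of Theorem 2

The first assertion is (1) with $k=N$. For the second, Lemma 7 randomizes a typical three quarters of the deck, and representation theory supplies the rest. We use a result of Liebeck and Shalev [LS, Theorem 2.6]: the sum of $1/\dim\rho$ over the irreducible representations $\rho$ of $S_m$ tends to $2$ as $m\to\infty$. In particular these sums are bounded, and the part coming from dimensions greater than one tends to zero.

The next lemma is the four-block case of an estimate in [OA]. Its short proof is included for completeness. For a set $B$ of cards, $S_B$ denotes the group of permutations of $B$.

**Lemma 8** *Let $B_1,\dots,B_4$ partition the cards. Let $\nu$ be a nonnegative measure on $S_N$ with $\nu(gS_{B_i})\le2U(gS_{B_i})$ for all $g$ and $i$. If $\rho$ is an irreducible unitary representation of dimension $d$, then $\hat\nu(\rho)=\sum_g\nu(g)\rho(g)$ has operator norm at most $Cd^{-1/8}$.*

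**Proof:** Restrict $\rho$ to $S_{B_1}\times\dots\times S_{B_4}$. Each irreducible constituent is a tensor product of four factors, one of which has dimension at most $d^{1/4}$. So any unit vector is an orthogonal sum $v_1+\dots+v_4$, where $v_i$ involves only representations $\tau$ of $S_{B_i}$ with $\dim\tau\le d^{1/4}$. The span $W_i$ of the $S_{B_i}$-orbit of $v_i$ satisfies
$$\dim W_i\le\sum_{\dim\tau\le d^{1/4}}(\dim\tau)^2\le d^{3/4}\sum_\tau\frac1{\dim\tau}\le Cd^{3/4}.$$

Let $P_i$ be the projection on $W_i$, and let $v'$ be a unit vector. Then $|\langle\rho(g)v_i,v'\rangle|\le\|P_i\rho(g)^{-1}v'\|$, and the right side is constant on cosets $gS_{B_i}$. By the hypothesis and Schur's lemma,
$$|\langle\hat\nu(\rho)v_i,v'\rangle|\le2\big(\mathbf E_U\|P_i\rho(g)^{-1}v'\|^2\big)^{1/2}=2(\dim W_i/d)^{1/2}\le Cd^{-1/8}.$$
Sum over $i$. $\Box$

**Proof of Theorem 2:** Name the cards by their initial positions. Apply Lemma 7 to the whole deck with $\eta=1/n$. It gives $F(3/4,t)\le1/n$ at a time $t=CN$. Put $\mu=\mathcal S^t$.

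Assign the cards independently and uniformly to four blocks. The complement of each block is distributed as $S_{3/4}$. So for some partition $B_1,\dots,B_4$, the configuration of each complement has relative entropy at most $4/n$. That configuration is the coset $gS_{B_i}$.

Obtain $\nu$ from $\mu$ by deleting every $g$ such that $\mu(gS_{B_i})>2U(gS_{B_i})$ for some $i$. By Pinsker's inequality the deleted mass is $O(n^{-1/2})$, and $\nu$ satisfies the hypothesis of Lemma 8.

The move $\pi_{ij}$ is a product of $\lfloor ij/2\rfloor$ transpositions, so a fraction of the moves bounded away from zero are odd. Hence $\hat\mu(\mathrm{sgn})\le e^{-ct}$, and $\hat\nu(\mathrm{sgn})\to0$. Writing $|\nu|$ for the mass of $\nu$, the Cauchy–Schwarz inequality, Plancherel's formula and Lemma 8 give
$$\Big(\sum_g\big|\nu^{*12}(g)-|\nu|^{12}U(g)\big|\Big)^2\le|\hat\nu(\mathrm{sgn})|^{24}+C\sum_{\dim\rho>1}(\dim\rho)^{2-24/8}\longrightarrow0 .$$
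Finally, $|\nu|\to1$, and $\nu^{*12}$ differs from $\mu^{*12}=\mathcal S^{12t}$ by a measure of mass $o(1)$. Therefore $|\mathcal S^{12t}-U|\to0$. $\Box$
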